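# A Short Proof That Player Compatibility Orders Experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fudenberg and He show that in isomorphically factorable games, a player who is more compatible with a strategy uses it at least as often, under both rational learning and weighted fictitious play. We give a short, self-contained proof of this theorem under its original hypotheses. Although the two players observe different parts of the game, at matching histories all of their indices are maxima of expected payoff over one set of totally mixed profiles. This removes the need for mimicking stopping times and covers both learning rules at once. A running-minimum argument then replaces the induction that turns comparisons of indices into comparisons of play.

## 1 Introduction

Since Selten (1975), refinements of Nash equilibrium have often been built from small trembles. Fudenberg and He (2021), henceforth FH, read trembles as experiments and use this reading to rank the trembles of different players. Roughly, player $i$ is more compatible with $s_i^*$ than player $j$ is with $s_j^*$ if $s_i^*$ is strictly optimal for $i$ whenever $s_j^*$ is weakly optimal for $j$. The main result of FH, their Theorem 2, says that this static condition governs learning: in a class of "factorable" games, $i$ plays $s_i^*$ at least as often as $j$ plays $s_j^*$. This paper gives a simpler proof of that theorem.

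The difficulty is that the two players do not see the same data. In FH's restaurant game, a critic and a diner each decide whether to eat out. One who does so learns the quality of the food and whether the other came. The Gittins index is a supremum over stopping rules, and the diner's best rule may depend on how critics behave, which is not part of the critic's data. The two indices therefore appear to be suprema over different sets.

Our proof rests on the observation that they are suprema over the same set. The information sets that *either* player observes after a strategy form a block, and the blocks of different strategies are disjoint. So when the players have faced the same play after each strategy, their beliefs are parts of a single belief system. Letting a stopping rule see the entire strategy profile then changes no index, because the added data are independent of the data that matter. In effect there is one bandit problem with two reward functions, and compatibility can be applied to it directly. Weighted fictitious play is the case of a zero discount factor and degenerate beliefs.

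This compares the players only when they have used each strategy equally often, and their actual play may diverge. We close the gap by examining one moment: the one at which $j$ plays $s_j^*$ with the data that bring $i$'s index for $s_i^*$ to its lowest value.

The complete argument is in the Appendix. It uses no outside result.

### 1.1 Related Work

#### 1.1.1 The Existing Proof

The only earlier proof we know of is FH's; our definitions and numbering follow their arXiv version of May 27, 2020. That proof introduces equivalence classes of observations and an auxiliary "index compatibility" relation, and shows by induction that this relation orders play. It then verifies the relation separately for the two learning rules. For the Gittins index, each player simulates the other's missing observations in order to build a "mimicking" stopping rule. An analysis of "internal" and "external" histories shows that the resulting distributions of play have matching marginals. None of these constructions is needed here. The independence that makes mimicking possible enters through one conditioning step in Lemma 1.

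We keep three ideas from FH, all of which go back to Fudenberg and He (2018) on signaling games. The first is to draw the responses to each strategy in advance. The second is to write the value of a stopping rule as a payoff against a discounted distribution of play. The third is to evaluate the distinguished strategy at $j$'s optimum and a rival strategy at $i$'s optimum.

#### 1.1.2 Bandits and Experimentation

The index is due to Gittins (1979). Its running minimum is a classical tool for proving that index policies are optimal; see Mandelbaum (1986), Weber (1992), and El Karoui and Karatzas (1993). We borrow it to compare two agents. Drawing responses in advance is the reward-stack model of bandit theory (Lattimore and Szepesvári, 2020). It is also well known that independent side information has no value in optimal stopping. Our contribution is the reduction to a single bandit problem, and the short proof that these tools then allow.

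Fudenberg and He (2026) compute the relative experimentation rates of sender types in signaling games as agents become patient and long-lived. That result is asymptotic, while the theorem proved here holds at every patience level and survival chance.

## 2 Player Compatibility and Factorable Games

This section recalls FH's conditions on the stage game and notes one consequence of them.

### 2.1 Player Compatibility

Fix a finite extensive-form game and two players $i\ne j$. As in FH, Nature, if it moves, counts as one more opponent whose play must be learned. Let $\mathcal H$ be the collection of information sets and $A_h$ the set of actions at $h$. Let $\mathcal H_{-k}$ consist of the information sets that do not belong to player $k$, and put $\mathcal H_{-ij}=\mathcal H_{-i}\cap\mathcal H_{-j}$.

A pure strategy $s\in\mathbb S_k$ picks an action at each information set of $k$, so the set of pure profiles is $\mathbb S=\prod_{h\in\mathcal H}A_h$. For $x\in\mathbb S$, write $u_k(s,x)$ for $k$'s payoff when $k$ plays $s$ and everyone else follows $x$. For $p\in\Delta(\mathbb S)$, write $u_k(s,p)=\sum_x p(x)u_k(s,x)$. The full-support distributions on $\mathbb S$, which may be correlated, form the set $\Delta^\circ(\mathbb S)$.

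**Definition 1.** Write $s_i^*\succsim s_j^*$ if the following holds for all $p,\tilde p\in\Delta^\circ(\mathbb S)$ with the same marginal on the players other than $i$ and $j$: if $s_j^*$ maximizes $u_j(\cdot,p)$, then $s_i^*$ is the unique maximizer of $u_i(\cdot,\tilde p)$.

We will only use the case $\tilde p=p$.

### 2.2 Isomorphic Factoring and Blocks

**Definition 2.** The game is *factorable for $k$* if there are pairwise disjoint sets $F_k[s]\subseteq\mathcal H_{-k}$, one for each $s\in\mathbb S_k$, such that
$$u_k(s,x)=u_k(s,x')\iff x\text{ and }x'\text{ agree on }F_k[s].$$
It is *isomorphically factorable for $i$ and $j$* if it is factorable for both and some bijection $\varphi:\mathbb S_i\to\mathbb S_j$ satisfies $F_i[s]\cap\mathcal H_{-ij}=F_j[\varphi(s)]\cap\mathcal H_{-ij}$ for every $s$.

In words, the payoff from $s$ reveals exactly the actions on $F_k[s]$, and corresponding strategies of $i$ and $j$ reveal the same facts about third parties.

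From now on the game is isomorphically factorable for $i$ and $j$, with $\varphi(s_i^*)=s_j^*$. We use $\varphi$ to identify both strategy sets with one set $S$, write $s^*$ for both $s_i^*$ and $s_j^*$, and let $k$ range over $\{i,j\}$. The *block* of $s$ is
$$B_s=F_i[s]\cup F_j[s].$$

*Distinct strategies have disjoint blocks.* Each player's own sets are disjoint, so we need only consider $h\in F_i[s]\cap F_j[s']$. Such an $h$ belongs to neither $i$ nor $j$. Isomorphic factoring then gives $h\in F_j[s]$, and hence $s=s'$.

## 3 Index Policies and Frequencies of Play

This section states a deterministic comparison that makes no reference to the game.

An *index table* for $k$ gives a real number $J_k(s,n)$ for each $s\in S$ and each integer $n\ge0$. A sequence of choices *follows* the table if each choice maximizes $J_k(s,n_s)$, where $n_s$ is the number of earlier uses of $s$. Ties may be broken in any way. A *count vector* is an element of $\{0,1,2,\dots\}^S$.

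**Proposition 1.** *Let $i$ and $j$ follow index tables such that, for every count vector $m$,*
$$s^*\text{ maximizes }s\mapsto J_j(s,m_s)\quad\Longrightarrow\quad s^*\text{ uniquely maximizes }s\mapsto J_i(s,m_s).\tag{1}$$
*Then for every $T$, player $i$ uses $s^*$ at least as many times as $j$ in the first $T$ periods.*

The idea is that $i$ never settles for less than the lowest index that $s^*$ has offered her. If $j$ gets further along with $s^*$, then (1) implies that $i$ uses every other strategy no more often than $j$ does. She is then left with too few choices to fill $T$ periods.

## 4 Learning in Factorable Games

This section describes the two learning rules, compares the players' indices, and states the theorem.

### 4.1 Rational Learning and Weighted Fictitious Play

An agent in role $k$ plays the game repeatedly. The opponents' strategies are drawn independently across periods from a fixed mixed profile $\sigma$, the *social distribution*. After playing $s$ the agent observes her payoff, or equivalently the actions on $F_k[s]$. A policy $r_k$ maps her past strategies and payoffs to her next strategy. With survival chance $\gamma\in[0,1)$, her *discounted lifetime play* of $s$ is
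$$\phi_k(s;r_k,\sigma)=(1-\gamma)\sum_{t\ge1}\gamma^{t-1}\,\mathbb P\{r_k\text{ plays }s\text{ in period }t\}.$$

Both learning rules can be expressed with one formula.

**Definition 3.** A *belief system* $\nu$ assigns to every $h\in\mathcal H$ a probability measure $\nu_h$ on $\Delta(A_h)$ whose mean has full support.

A belief system generates a sequence of profiles $X_1,X_2,\ldots\in\mathbb S$. First draw $\alpha_h\sim\nu_h$ independently across $h$. Then, given these draws, draw $X_t(h)\sim\alpha_h$ independently across $t$ and $h$. For a discount factor $\beta\in[0,1)$, with the convention $0^0=1$, define
$$I_k(s;\nu)=\sup_{\tau}\ \frac{\mathbb E\sum_{t=1}^{\tau}\beta^{t-1}u_k(s,X_t)}{\mathbb E\sum_{t=1}^{\tau}\beta^{t-1}}.\tag{2}$$
The supremum is over stopping times $1\le\tau\le\infty$ of the process $(X_t)$ *restricted to* $F_k[s]$. Thus $I_k(s;\nu)$ depends only on the beliefs $\nu_h$ with $h\in F_k[s]$.

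Under either rule, the agent always plays a strategy with the highest index (2) at her current beliefs, breaking ties in any way. The rules differ in $\beta$ and in the belief held at $h$ after observing actions $a_1,\dots,a_n$ there.

* **Rational learning (OPT).** The agent has patience $\delta\in[0,1)$ and a *regular independent prior*: a product over $h\in\mathcal H_{-k}$ of densities $g_k^h$, each positive on the interior of $\Delta(A_h)$. Her posterior is again a product, and $\nu_h$ has density proportional to $g_k^h(\alpha)\prod_{\ell=1}^n\alpha(a_\ell)$. With $\beta=\delta\gamma$, formula (2) is the Gittins index.

* **Weighted fictitious play (WFP)** (Cheung and Friedman, 1997). The agent has a weight $\rho\in(0,1]$ and initial counts $N_h^a(0)>0$. She forecasts the mixed action $\hat\alpha_h$ given by
$$\hat\alpha_h(a)\ \propto\ \rho^nN_h^a(0)+\sum_{\ell=1}^n\rho^{n-\ell}\mathbf 1\{a_\ell=a\}.$$
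Her index for $s$ is its expected payoff against these forecasts. This is (2) with $\beta=0$ and with $\nu_h$ the point mass at $\hat\alpha_h$.

In both cases the mean of $\nu_h$ has full support.

### 4.2 One Set of Profiles for Both Players

The stopping times allowed in (2) vary with the player and the strategy. The next lemma shows that this makes no difference.

**Lemma 1.** *For every belief system $\nu$ and every $\beta\in[0,1)$, there is a nonempty compact set $K\subseteq\Delta^\circ(\mathbb S)$ such that*
$$I_k(s;\nu)=\max_{p\in K}u_k(s,p)\qquad\text{for both players }k\text{ and all }s\in S.$$

Because the blocks are disjoint, we can take a different element of $K$ on each block and join them into one profile. Applying compatibility to that profile ranks the indices.

**Proposition 2.** *Suppose $s_i^*\succsim s_j^*$, and fix $\nu$ and $\beta$. If $s^*$ maximizes $I_j(\cdot;\nu)$, then $s^*$ uniquely maximizes $I_i(\cdot;\nu)$.*

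### 4.3 Player Compatibility Orders Lifetime Play

Once the responses to each strategy are drawn in advance, each agent follows an index table, and Proposition 2 supplies condition (1). This yields FH's theorem.

**Theorem 1** (FH, Theorem 2). *Let the game be isomorphically factorable for $i$ and $j$, with $\varphi(s_i^*)=s_j^*$ and $s_i^*\succsim s_j^*$. Assume one of the following.*

* *Both $r_i$ and $r_j$ are OPT, with the same $\delta$ and with regular independent priors that agree at every $h\in F_i[s]\cap\mathcal H_{-ij}$, for every $s$.*
* *Both $r_i$ and $r_j$ are WFP, with the same $\rho$ and with initial counts that agree at every such $h$.*

*Then $\phi_i(s_i^*;r_i,\sigma)\ge\phi_j(s_j^*;r_j,\sigma)$ for every common survival chance $\gamma\in[0,1)$ and every social distribution $\sigma$.*

## 5 Concluding Discussion

Interaction between $i$ and $j$ is the main feature that separates FH's setting from signaling games, and it turns out to cost very little. What one player sees and the other does not is independent noise for the other's stopping problem. It can therefore be shown to both without changing any index.

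The proof also shows which assumptions matter. It never uses that $\sigma$ is independent across players, so the theorem holds for correlated social distributions too. It uses the prior densities only to ensure that posteriors are defined and have full-support means. By contrast, Lemma 1 relies on beliefs being independent across information sets, and Proposition 2 relies on the blocks being disjoint. We make no claim about correlated priors or games that are not factorable.

## Appendix: Proofs

### A.1 Proof of Proposition 1

Let $a_s$ and $b_s$ be the numbers of times that $i$ and $j$ use $s$ in the first $T$ periods, and suppose $a_{s^*}<b_{s^*}$. Choose $n\in\{0,\dots,a_{s^*}\}$ to minimize $J_i(s^*,n)$, and call the minimum $c$. Throughout the first $T$ periods $i$'s index for $s^*$ is at least $c$. So in those periods she never plays a strategy whose current index is below $c$.

Since $n<b_{s^*}$, player $j$ uses $s^*$ for the $(n+1)$-th time by period $T$. Let $m$ be his count vector just before he does so. Then $m_{s^*}=n$, and $m_s\le b_s$ for all $s$. By (1),
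$$J_i(s,m_s)<J_i(s^*,n)=c\qquad\text{for all }s\ne s^*.$$
Hence $i$ does not use any $s\ne s^*$ for the $(m_s+1)$-th time by period $T$, which means $a_s\le m_s\le b_s$. Adding these inequalities to $a_{s^*}<b_{s^*}$ gives $T<T$, a contradiction. ∎

### A.2 Proof of Lemma 1

For each stopping time $\tau\ge1$ of the *whole* process $(X_t)$, define $p_\tau\in\Delta(\mathbb S)$ by
$$p_\tau(x)=\frac{\mathbb E\sum_{t=1}^{\tau}\beta^{t-1}\mathbf 1\{X_t=x\}}{\mathbb E\sum_{t=1}^{\tau}\beta^{t-1}},$$
and let $K$ be the closure of the set of all $p_\tau$. The numerator is at least its first term and the denominator is at most $1/(1-\beta)$. So $p_\tau(x)\ge(1-\beta)\,\mathbb P\{X_1=x\}>0$ uniformly in $\tau$, and $K$ is a compact subset of $\Delta^\circ(\mathbb S)$.

Fix $k$ and $s$, and put $c=I_k(s;\nu)$. The ratio in (2) equals $u_k(s,p_\tau)$, and every stopping time allowed in (2) is a stopping time of the whole process. Thus $c\le\max_{p\in K}u_k(s,p)$.

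For the reverse inequality, let $Y$ and $Z$ be the restrictions of the sequence $(X_t)$ to $F_k[s]$ and to its complement. They are independent, and the payoffs $u_k(s,X_t)$ depend only on $Y$. Let $\tau=\tau(Y,Z)$ be any stopping time of the whole process. For each fixed path $z$, the time $\tau(Y,z)$ is a stopping time of $Y$, so (2) gives
$$\mathbb E\sum_{t=1}^{\tau(Y,z)}\beta^{t-1}\bigl(u_k(s,X_t)-c\bigr)\le0.$$
Integrate over $z$ with respect to the law of $Z$. The sums are bounded, so by independence the same inequality holds for $\tau(Y,Z)$. This says $u_k(s,p_\tau)\le c$, and the bound extends to the closure $K$. ∎

### A.3 Proof of Proposition 2

Take $K$ from Lemma 1 and suppress $\nu$. Choose $p^{s^*}\in K$ attaining $I_j(s^*)$, and for each $s\ne s^*$ choose $p^s\in K$ attaining $I_i(s)$.

Let $q$ be the product of the marginals of $p^s$ on the disjoint blocks $B_s$, for $s\in S$, and of uniform distributions at the remaining information sets. Every factor has full support, so $q\in\Delta^\circ(\mathbb S)$. Since $F_k[s]\subseteq B_s$, we have $u_k(s,q)=u_k(s,p^s)\le I_k(s)$ for both players and all $s$. Therefore
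$$u_j(s^*,q)=I_j(s^*)\ge I_j(s)\ge u_j(s,q)\qquad\text{for all }s.$$
Definition 1 with $p=\tilde p=q$ now gives
$$I_i(s^*)\ge u_i(s^*,q)>u_i(s,q)=I_i(s)\qquad\text{for all }s\ne s^*.\qquad∎$$

### A.4 Proof of Theorem 1

Draw independent profiles $x_{s,n}\sim\sigma$ for $s\in S$ and $n\ge1$. Let each agent face $x_{s,n}$ on her $n$-th use of $s$. This leaves the law of her history unchanged. Indeed, a history of strategies and payoffs $(s_t,w_t)_{t\le T}$ that is consistent with her policy occurs exactly when $T$ specified, distinct draws yield those payoffs. This has probability $\prod_t\sigma\{x:u_k(s_t,x)=w_t\}$, as in the original model.

Fix the draws. Agent $k$ observes play on $F_k[s]$ only when she uses $s$. So her index for $s$ after $n$ uses is a number $J_k(s,n)$ determined by $x_{s,1},\dots,x_{s,n}$, and she follows the table $J_k$.

To check (1), fix a count vector $m$. For $h\in B_s$, let $\nu_h$ be the belief that a player $k$ with $h\in F_k[s]$ holds after observing $x_{s,1}(h),\dots,x_{s,m_s}(h)$. This is unambiguous. First, $h$ lies in only one block. Second, if both players qualify then $h\in F_i[s]\cap\mathcal H_{-ij}$, where they update the same prior or the same initial counts with the same data. Outside the blocks, let $\nu_h$ be the point mass at the uniform distribution. Then $\nu$ is a belief system, and $J_k(s,m_s)=I_k(s;\nu)$ for both players and all $s$, with a common $\beta$. Proposition 2 gives (1).

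Let $M_k(T)$ be the number of times $k$ uses $s^*$ in the first $T$ periods. By Proposition 1, $M_i(T)\ge M_j(T)$ for every $T$ and every realization of the draws. Since $\gamma^{t-1}=(1-\gamma)\sum_{T\ge t}\gamma^{T-1}$,
$$\phi_k(s^*;r_k,\sigma)=(1-\gamma)^2\sum_{T\ge1}\gamma^{T-1}\,\mathbb E\,M_k(T).$$
Hence $\phi_i(s^*;r_i,\sigma)\ge\phi_j(s^*;r_j,\sigma)$. ∎
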